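\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{con}[theorem]{Convention}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Good Reduction via Frobenius and Verschiebung]{Good Reduction of Barsotti-Tate Groups via Frobenius and Verschiebung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$, and let $G$ be a Barsotti-Tate group of height $h$ over $K$ with good reduction over a finite extension of absolute ramification index $e$. By a theorem of Liu, there is a $c$ depending only on $e$ and $h$ such that $G$ has good reduction over $K$ as soon as $G[p^c]$ has a finite flat model. We give a short proof, valid for any residue field, which shows that every $c\geq2$ with $p^{c-2}>ceh$ works. Beyond Tate's full faithfulness theorem and flat descent, it uses only Fourier inversion on a finite abelian group and the identity $VF=p$.
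\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a complete discrete valuation ring with fraction field $K$ of characteristic $0$ and residue field $k$ of characteristic $p>0$. A \emph{model} of a Barsotti-Tate group $G$ over $K$ is a Barsotti-Tate group over $R$ together with an identification of its generic fiber with $G$. When a model exists, $G$ is said to have \emph{good reduction}. Raynaud \cite[\S2]{ray} showed that this happens exactly when every $G[p^n]$ extends to a finite flat group scheme over $R$.

Suppose that $G$ is already known to have good reduction over a finite extension $K'$, and let $e=e(K'/\Q_p)$ be the normalized valuation of $p$ in $K'$. Katz asked whether one value of $n$ is then enough. Conrad \cite{con} treated the case $e<p-1$, and Liu \cite[Theorem 1.0.1]{liu} answered the question for all $e$ when $k$ is perfect. We prove Liu's theorem in the following explicit form, with no hypothesis on $k$.

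\begin{theorem}[Main Theorem]\label{main}
Let $G$ be a Barsotti-Tate group of height $h$ over $K$ which has good reduction over a finite extension $K'$, and put $e=e(K'/\Q_p)$. Let $c\geq2$ be an integer such that
\[
p^{c-2}>ceh .
\]
Then $G$ has good reduction over $K$ if and only if $G[p^c]$ extends to a finite flat group scheme over $R$.
\end{theorem}

For example, $c=2\lceil\log_2(eh)\rceil+5$ works for every $p$ and every $h\geq1$. The constant constructed in \cite{liu} grows at least linearly in $eh$. Logarithmic growth in $e$ cannot be avoided (Example \ref{ex}). As in \cite{liu}, there is a consequence for abelian varieties.

\begin{theorem}\label{av}
Suppose $k$ is perfect. There is an integer $c'\geq2$, depending only on $e(K/\Q_p)$ and $g$, with the following property: an abelian variety $A/K$ of dimension $g$ with potentially good reduction has good reduction if and only if $A[p^{c'}]$ extends to a finite flat group scheme over $R$.
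\end{theorem}

The Main Theorem rests on two results. For the first, let $L/K$ be a finite Galois extension with ring of integers $R_L$ and residue field $\kappa$, and let $X$ be a model of $G_L$ over $R_L$. The inertia group $I\subset\Gal(L/K)$ acts on the special fiber $X_\kappa$ (see \S\ref{action}).

\begin{theorem}[Descent Theorem]\label{descent}
The group $G$ has good reduction over $K$ if and only if $I$ acts trivially on $X_\kappa$.
\end{theorem}

To prove this in \S2, we adjoin to $R_L\otimes_RR_L$ the matrix coefficients of the descent datum on $G_L$. Rigidity and Nakayama's lemma show that the ring does not grow, so ordinary flat descent applies.

The second result lets us compare $X[p^c]$ with a given extension of $G[p^c]$. Call a homomorphism over $R$ a \emph{generic isomorphism} if it becomes an isomorphism over $K$.

\begin{theorem}\label{frob}
Let $f:E\to H$ be a generic isomorphism of finite flat commutative group schemes of order $p^m$ over $R$. If $p^r>m\cdot e(K/\Q_p)$, then the iterated Frobenius $F^r$ is zero on $\coker f_k$, and the iterated Verschiebung $V^r$ is zero on $\ker f_k$.
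\end{theorem}

The proof takes a few lines (\S\ref{frobproof}). Functions on $E$ have denominator at most $p^m$ when viewed on $H$, and raising to the power $p^r$ clears this denominator for any function that vanishes on $E_k$. For $m=ch$ the required $r$ is only logarithmic in $c$, so we can arrange $r=c-2$. It will follow that $I$ acts trivially on $X_\kappa[p^2]$, and hence on $X_\kappa$.

Let us compare this with earlier work. Liu's proof combines integral Galois cohomology, the lifting of truncated Barsotti-Tate groups and Grothendieck-Messing theory with a finite-level version of Tate's theorem, which in turn uses Raynaud's determinant formula and his classification of group schemes of type $(p,\dots,p)$. Bondarko \cite{bon1,bon2} obtained closely related criteria by means of Cartier modules and flat descent. A statement of the shape of Theorem \ref{frob}, with a sharper bound depending on the ramification alone, is due to him, and so is the idea of combining its two halves through $VF=p$; see \cite[\S5]{bon1}. Vasiu and Zink \cite{vz} gave a short proof of such bounds, starting from the classification of finite flat group schemes by Breuil modules. For perfect $k$, Theorem \ref{descent} can also be deduced from the theorem of Breuil and Kisin \cite{bre,kis} that crystalline representations with Hodge-Tate weights in $\{0,1\}$ come from Barsotti-Tate groups.

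What we add is the observation that a crude bound suffices, together with direct proofs of Theorems \ref{descent} and \ref{frob}. No classification theorem, crystal or lifting theorem is needed. Taking the closure of a graph is Tate's device \cite[\S4.2]{tate}, and the passage from $X_\kappa[p^2]$ to $X_\kappa$ is also used in \cite[\S3.2]{liu}. The three lemmas below are classical, and we include their proofs.

\begin{con}\label{conv}
All group schemes are commutative; this is automatic for a flat group scheme with commutative generic fiber. We write $\OO(H)$ for the affine algebra of $H$, and $H^\vee$ for its Cartier dual. Recall that finite group schemes over a field form an abelian category, on which Cartier duality and extension of the field are exact. The Main Theorem uses the following standard results.
\begin{enumerate}
\item \emph{Tate's theorem} \cite[Theorem 4]{tate}. Over a discrete valuation ring of mixed characteristic, every homomorphism between the generic fibers of two Barsotti-Tate groups extends uniquely to the groups themselves.
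\item \emph{Flat descent} \cite[VIII]{sga1}. Along a faithfully flat ring map, descent data on affine schemes are effective and morphisms descend.
\item \emph{Frobenius and Verschiebung} \cite[VII$_{\mathrm A}$, \S4]{sga3}. For a finite locally free group scheme $Y$ over an $\mathbb F_p$-algebra and $q=p^r$, there are homomorphisms $F^r_Y:Y\to Y^{(q)}$ and $V^r_Y:Y^{(q)}\to Y$ with $V_Y^rF_Y^r=p^r$. They are functorial in $Y$, commute with base change, and are exchanged by Cartier duality.
\end{enumerate}
\end{con}

\section{Descent from the Special Fiber}

\subsection{The action of inertia}\label{action}
Keep the notation of Theorem \ref{descent}, and put
\[
\Gamma=\Gal(L/K),\qquad C_n=\OO(G[p^n]),\qquad B_n=\OO(X[p^n])\subset C_n\otimes_KL .
\]
By Tate's theorem applied to the identity of $G_L$, any two models of $G_L$ give the same lattices $B_n$. The group $\Gamma$ acts on $C_n\otimes_KL$ through $L$, and for $\sigma\in\Gamma$ the lattices $\sigma(B_n)$ again form a model of $G_L$. Hence $\sigma(B_n)=B_n$ for all $n$.

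By definition, $I$ is the subgroup of $\Gamma$ acting trivially on $\kappa$. Thus $\sigma\in I$ induces automorphisms of the Hopf $\kappa$-algebras $B_n\otimes_{R_L}\kappa$, compatibly with $n$. They define an automorphism $\bar\sigma$ of $X_\kappa$ of finite order. This is the action meant in Theorem \ref{descent}.

\subsection{Two rigidity lemmas}
Let $Y$ be a Barsotti-Tate group over $\kappa$. The first lemma is a special case of Drinfeld's rigidity \cite[\S1.1]{katz}. The second is Minkowski's lemma.

\begin{lemma}\label{rigid}
Let $\Lambda$ be a finite local $\kappa$-algebra with residue field $\kappa$. An endomorphism of $Y_\Lambda$ that reduces to the identity of $Y$ is the identity.
\end{lemma}

\begin{proof}
Write the endomorphism as $1+\psi$, and choose $q=p^j$ with $\m_\Lambda^q=0$. The $q$-th power map of $\Lambda$ factors through the residue field, so $\psi^{(q)}=0$. Therefore
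\[
\psi\circ p^j=V^jF^j\psi=V^j\psi^{(q)}F^j=0 .
\]
Since $p^j$ is an epimorphism of $Y_\Lambda$, we get $\psi=0$.
\end{proof}

\begin{lemma}\label{mink}
An automorphism $u$ of $Y$ of finite order that is the identity on $Y[p^2]$ is the identity.
\end{lemma}

\begin{proof}
The $\Z_p$-algebra $\End(Y)$ is torsion-free, and an endomorphism is divisible by $p^a$ exactly when it kills $Y[p^a]$. If $u\neq1$, replace it by a power of prime order $\ell$, and write $u=1+p^aw$ with $a\geq2$ and $w\notin p\End(Y)$. Expanding $u^\ell=1$ and dividing by $p^a$ gives $\ell w\in p^a\End(Y)$. As $p^2\nmid\ell$, this forces $w\in p\End(Y)$, a contradiction.
\end{proof}

\subsection{Proof of the Descent Theorem}
If $G$ has a model $\G$ over $R$, then $B_n=\OO(\G[p^n])\otimes_RR_L$ by uniqueness, and $I$ acts trivially on $X_\kappa$. Conversely, assume that $I$ acts trivially.

We first reduce to the case $I=\Gamma$. The ring of integers of $L^I$ is a finite \'etale Galois extension of $R$ with group $\Gamma/I$ \cite[I, \S7]{serre}. By \S\ref{action}, a model of $G$ over this ring is stable under $\Gamma/I$, so it descends to $R$ by \'etale Galois descent. We may therefore replace $K$ by $L^I$.

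Put $S=R_L\otimes_RR_L$, with its two structure maps $p_1,p_2:R_L\to S$. The map $x\otimes y\mapsto(x\,\sigma(y))_\sigma$ identifies $S[1/p]$ with $\prod_{\sigma\in\Gamma}L$. Because $I=\Gamma$, it carries $S$ into
\[
S'=\Big\{(x_\sigma)\in\prod_{\sigma\in\Gamma}R_L\ :\ \text{all $x_\sigma$ have the same image in $\kappa$}\Big\}.
\]
The ring $S'$ is finite over $R$ and local with residue field $\kappa$. Hence so is every ring between $S$ and $S'$. Both composites of $p_1,p_2$ with $S\to S/\m_S=\kappa$ are the reduction map of $R_L$.

Let $X_1=p_1^*X$ and $X_2=p_2^*X$. Over $S[1/p]$ both are the base change of $G$, which gives an isomorphism $\phi:X_1\to X_2$ over $S[1/p]$. We claim that $\phi$ is an isomorphism over $S$.

For each $n$ choose an $R_L$-basis $(b_i)$ of $B_n$, and write
\[
\sigma(b_j)=\sum_iu_{ij}(\sigma)\,b_i,\qquad u_{ij}(\sigma)\in R_L .
\]
In $C_n\otimes_KS[1/p]=\prod_\sigma(C_n\otimes_KL)$ we have $p_1^*b=(b)_\sigma$ and $p_2^*b=(\sigma(b))_\sigma$. So the matrix of $\phi^*$ at level $n$, in the bases $(p_2^*b_j)$ and $(p_1^*b_i)$, has entries $u_{ij}=(u_{ij}(\sigma))_\sigma$. Our hypothesis says that every $u_{ij}(\sigma)$ reduces to $\delta_{ij}$ in $\kappa$. Thus $u_{ij}\in S'$, and the matrix $(u_{ij})$ reduces to the identity.

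Let $T\subset S'$ be the $S$-algebra generated by the $u_{ij}$ for all $i,j,n$. The matrices $(u_{ij})$ are invertible over the local ring $T$. They define an isomorphism of Barsotti-Tate groups $\phi:X_{1,T}\to X_{2,T}$, since the required identities can be checked after inverting $p$. Now
\[
\Lambda=T/\m_ST
\]
is a finite local $\kappa$-algebra with residue field $\kappa$. Over $\Lambda$, both $X_1$ and $X_2$ become $X_\kappa\otimes_\kappa\Lambda$, with the same chosen bases, and $\phi_\Lambda$ reduces to the identity of $X_\kappa$. By Lemma \ref{rigid}, $\phi_\Lambda$ is the identity, so $u_{ij}=\delta_{ij}$ in $\Lambda$. But the $u_{ij}$ generate $\Lambda$ as a $\kappa$-algebra. Hence $\Lambda=\kappa$, that is, $T=S+\m_ST$. Since $T$ is a finite $S$-module, Nakayama's lemma gives $T=S$. This proves the claim.

The cocycle condition for $\phi$ holds after inverting $p$, and so by flatness it holds over $R_L\otimes_RR_L\otimes_RR_L$. By flat descent, the $X[p^n]$ and their transition maps descend to a Barsotti-Tate group over $R$. Its generic fiber is $G$, because $\phi$ is generically the canonical descent datum on $G_L$. \qed

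\section{Generic Isomorphisms of Finite Flat Group Schemes}

\subsection{Proof of the Main Theorem}\label{mainproof}
We deduce the Main Theorem from Theorem \ref{frob}, which is proved in \S\ref{frobproof}. Only the ``if'' direction needs an argument. Let $H$ be a finite flat group scheme over $R$ with $H_K=G[p^c]$, and let $\G'$ be a model of $G_{K'}$ over the ring of integers $R'$ of $K'$. Put $r=c-2$ and $q=p^r$.

Let $E$ be the scheme-theoretic closure of the diagonal copy of $G[p^c]_{K'}$ in $H_{R'}\times\G'[p^c]$. It is a finite flat group scheme over $R'$ of order $p^{ch}$, and the projections
\[
\alpha:E\to H_{R'},\qquad\beta:E\to\G'[p^c]
\]
are generic isomorphisms. Since $q>ceh$, Theorem \ref{frob} applies to both of them over $R'$.

Choose a finite Galois extension $L/K$ containing $K'$, let $X=\G'_{R_L}$, and use the notation of \S\ref{action}. Put $Y=X_\kappa[p^c]$. From now on $\alpha:E_\kappa\to H_\kappa$ and $\beta:E_\kappa\to Y$ denote the maps over $\kappa$. Set $N=\ker\alpha$ and $Q=\coker\beta$. These are obtained by extension of scalars from the residue field of $R'$, so
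\[
V^r_N=0,\qquad F^r_Q=0 .
\]

The algebra $\OO(E_{R_L})$ is the subring of $C_c\otimes_KL$ generated by $\OO(H)$ and $B_c$, so it is stable under $\Gamma$. Hence each $\sigma\in I$ induces automorphisms $\bar\sigma$ of $E_\kappa$, $H_\kappa$ and $Y$ that commute with $\alpha$ and $\beta$. On $H_\kappa$ we have $\bar\sigma=1$, because $H$ is defined over $R$. Write $\delta$ for the endomorphism $\bar\sigma-1$ of $E_\kappa$ or of $Y$.

Since $\alpha\delta=0$, the endomorphism $\delta$ of $E_\kappa$ factors through $N$. As $V^r$ is functorial and $V_N^r=0$, we get $\delta V^r_{E_\kappa}=0$. Therefore
\[
\delta\,V^r_Y\,\beta^{(q)}=\delta\,\beta\,V^r_{E_\kappa}=\beta\,\delta\,V^r_{E_\kappa}=0 .
\]
So $\delta V_Y^r$ vanishes on the image of $\beta^{(q)}$, which is the kernel of $Y^{(q)}\to Q^{(q)}$. The map $F^r_Y$ lands in this kernel, because $F^r_Q=0$. Thus
\[
\delta\circ p^r=\delta\,V^r_YF^r_Y=0\quad\text{on }Y .
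\]
The image of $p^r$ on $Y=X_\kappa[p^{r+2}]$ is $X_\kappa[p^2]$. Hence $\bar\sigma$ is the identity on $X_\kappa[p^2]$, and by Lemma \ref{mink} it is the identity on $X_\kappa$. This holds for every $\sigma\in I$, so $G$ has good reduction by Theorem \ref{descent}. \qed

\subsection{Proof of Theorem \ref{frob}}\label{frobproof}
Since $f$ is a generic isomorphism, we may regard $\OO(H)\subset\OO(E)$ as lattices in $\OO(H_K)$. We need the following bound on denominators; compare the computation of the different in the appendix of \cite{ray}.

\begin{lemma}\label{fourier}
We have $p^m\OO(E)\subset\OO(H)$.
\end{lemma}

\begin{proof}
Choose a finite extension $L/K$ over which $H_K$ and $H_K^\vee$ are constant. Then $M=H(L)$ has order $p^m$, and $\OO(H_L)$ is the algebra of functions $M\to L$. Each of the $p^m$ characters $\chi:M\to L^\times$ is an $L$-point of $H^\vee$. Since $H^\vee$ is finite over $R$, it is an $R_L$-point, that is, a homomorphism $H_{R_L}\to\mathbb G_m$. Thus $\chi\in\OO(H)\otimes_RR_L$.

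An element $b\in\OO(E)$ is integral over $R$, so its values on $M$ lie in $R_L$. By Fourier inversion,
\[
p^mb=\sum_\chi\Big(\sum_{x\in M}b(x)\chi(x)^{-1}\Big)\chi\ \in\ \OO(H)\otimes_RR_L .
\]
Also $p^mb\in\OO(H)\otimes_RK$. As $\OO(H)$ is free over $R$ and $R_L\cap K=R$, we conclude that $p^mb\in\OO(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frob}]
Let $\pi$ be a uniformizer of $R$, and put $q=p^r$ and $Q=\coker f_k$. The hypothesis on $r$ says that $\pi p^m$ divides $\pi^q$.

The algebra $\OO(Q)$ is a subalgebra of $\OO(H)/\pi\OO(H)$. Let $\bar a$ lie in its augmentation ideal, and lift it to $a\in\OO(H)$. The composite $E_k\to Q$ is trivial, so $a\in\pi\OO(E)$. By Lemma \ref{fourier},
\[
a^q\in\pi^q\OO(E)\subset\pi p^m\OO(E)\subset\pi\OO(H),
\]
so $\bar a^q=0$. Thus the $q$-th power map kills the augmentation ideal of $\OO(Q)$, which means that $F^r_Q=0$.

The dual map $f^\vee:H^\vee\to E^\vee$ is also a generic isomorphism of group schemes of order $p^m$. Hence $F^r$ is zero on $\coker f_k^\vee=(\ker f_k)^\vee$, and so $V^r$ is zero on $\ker f_k$.
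\end{proof}

The proof of the Main Theorem is now complete.

\subsection{Remarks on the constant}

\begin{example}\label{ex}
Let $p$ be odd and $K'=\Q_p(\zeta_{p^n})$, and let $K$ be the subfield fixed by $\zeta_{p^n}\mapsto\zeta_{p^n}^{-1}$. Let $G$ be the twist of $\Q_p/\Z_p$ by the quadratic character of $K'/K$. Then $G[p^n]\simeq\mu_{p^n}$ extends over $R$. But $G$ has bad reduction by Theorem \ref{descent}, since the nontrivial element of inertia acts by $-1$. So any valid constant for $e=p^{n-1}(p-1)$ and $h=1$ satisfies $c>n>\log_pe$.
\end{example}

\begin{remark}
It is known that $c$ can be chosen independently of $h$; see \cite[\S1]{liu}. Lemma \ref{fourier} is too crude to give this refinement, but \S2 reduces it to a theorem of Bondarko \cite[Theorem 4.1.2]{bon2}. That theorem says that, for $s=\lfloor\log_p(pe/(p-1))\rfloor$, any homomorphism between the generic fibers of finite flat $p$-group schemes over $R'$ extends after multiplication by $p^s$. In the notation of \S\ref{mainproof}, it provides maps $u:H_{R'}\to\G'[p^c]$ and $v:\G'[p^c]\to H_{R'}$ that are generically $p^s$. By flatness $u_{R_L}$ commutes with $\Gamma$. So $\delta u_\kappa=0$, and $p^{2s}\delta=\delta u_\kappa v_\kappa=0$ on $Y$. Hence $c=2s+2$ also works.
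\end{remark}

\section{Application to Abelian Varieties}

\subsection{Proof of Theorem \ref{av}}
Choose $c'\geq2$ with
\[
2^{c'-2}>c'\cdot5^{4g^2}e(K/\Q_p)\cdot2g .
\]
If $A$ has good reduction, then $A[p^{c'}]$ clearly extends over $R$. Conversely, suppose that it extends. Take $\ell\in\{3,5\}$ different from $p$, and put $K'=K(A[\ell])$, so that $[K':K]\leq5^{4g^2}$. Since $A$ has potentially good reduction, it has good reduction over $K'$ by \cite[\S2, Corollary 3]{st}. The Main Theorem, with $h=2g$ and $c=c'$, shows that $A[p^\infty]$ has good reduction over $K$. By Grothendieck's criterion \cite[IX, 5.10]{sga7}, good reduction of $A[p^\infty]$ is equivalent to good reduction of $A$. \qed

\end{document}
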